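\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\fb}{fb}

\title[Sofic approximation of ordered free groups]{Sofic approximation of ordered free groups and the size of finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every left order on a finitely generated free group, and more generally every invariant random order, is a local limit of actions on finite linearly ordered sets. The order statistics of such actions on a fixed ball fill out an explicit rational polytope. The construction extends to certain amalgams, one of which is a perfect group, so Witte Morris's theorem on amenable orderable groups has no analogue for these approximations. For a left order on a free group, the finite models have polynomial size exactly when the order is Conradian, and for one explicit order they need towers of exponentials of every height.
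\end{abstract}
\maketitle

\section{Introduction}

A left order on a group is a linear order which is invariant under left multiplication. No nontrivial finite group has one, but an order on an infinite group may still be imitated by a finite linearly ordered set, in the way that a sofic approximation imitates the group law. Finite objects of this kind appear in distributed computing~\cite{GHS} and in the local limit theory of permutations~\cite{Borga,BP}. For an amenable group they are supplied by F\o lner sets. For a free group there is a standard way to realize any invariant \emph{local} structure on a finite set~\cite{Bowen,EL}, but a linear order is not local: comparisons which are consistent on every small ball may close up into long cycles. We settle the question of which orders on a free group can be realized, by showing that all of them can. We then study how large the realizations have to be, and find that their size detects Conrad's classical condition~\cite{Conrad}.

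\subsection{Finite models for invariant orders}

Let $S$ be a nonempty finite set, let $\FF=\FF(S)$ be the free group on $S$, and let $B_r\subset\FF$ be the ball of radius $r\geq1$.

\begin{definition}
An \emph{ordered action} is a nonempty finite linearly ordered set $X$ with a right action of $\FF$. The action need not preserve the order. The \emph{$r$-pattern} of $x\in X$ is the total preorder on $B_r$ in which $u$ precedes $v$ when $xu\leq xv$. The \emph{$r$-statistic} of $X$ is the law of the $r$-pattern of a uniformly random point.
\end{definition}

\begin{definition}
Let $G$ be a group generated by $S$, with a left order $\prec$, and write $\bar u\in G$ for the image of $u\in\FF$. A point $x$ of an ordered action is \emph{$r$-good} if
\[
xu\leq xv \iff \bar u\preceq\bar v\qquad\text{for all }u,v\in B_r .
\]
An \emph{$(r,\varepsilon)$-model} is an ordered action $X$ in which all but at most $\varepsilon|X|$ points are $r$-good. The order is \emph{approximable} if it has an $(r,\varepsilon)$-model for every $r$ and every $\varepsilon>0$.
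\end{definition}

\noindent
If we forget the order, these models form a sofic approximation of $G$.

There is one evident constraint on $r$-statistics. For $s\in S$ put
\[
D_s=\{g\in B_r: sg\in B_r\}.
\]
An order on $B_r$ induces two orders on $D_s$: the first compares $g$ with $g'$, and the second compares $sg$ with $sg'$.

\begin{definition}
A probability law on the linear orders of $B_r$ is \emph{balanced} if, for each $s\in S$, the two induced orders on $D_s$ have the same law.
\end{definition}

\noindent
The balanced laws form a rational polytope $P_r$. Our main theorem says that finiteness imposes no further constraint. Distances between laws are total variation distances, and we write $\tw_0(t)=t$ and $\tw_{h+1}(t)=2^{\tw_h(t)}$.

\begin{theorem}[Realization]\label{thm:main}
A law $\mu$ on the linear orders of $B_r$ is a limit of $r$-statistics of ordered actions if and only if it is balanced. In that case, for all small $\varepsilon>0$, it lies within $\varepsilon$ of the $r$-statistic of an ordered action with at most $\tw_{|B_r|}(1/\varepsilon)$ points. In particular, every left order on $\FF$ is approximable.
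\end{theorem}

\noindent
The proof replaces each local order by integer labels, drawn so that a subset of the labels reveals almost nothing about its position among the others. Labels can be glued locally, and integers cannot increase around a cycle.

Witte Morris~\cite{Morris} proved that a nontrivial finitely generated amenable left-orderable group maps onto $\ZZ$. Since models generalize F\o lner sets, one may ask whether an approximable order is enough for this conclusion. It is not. Let $\mathcal C$ be the smallest class of groups which contains the finitely generated amenable groups, and is closed under amalgamated free products over subgroups isomorphic to $\ZZ^d$, for $d\geq0$.

\begin{theorem}[Amalgams]\label{thm:amalgam}
Every left order on a group in $\mathcal C$ is approximable. In particular, there is a nontrivial finitely presented perfect group with an approximable left order.
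\end{theorem}

\subsection{The size of finite models}

For an approximable order, let $N(r,\varepsilon)$ be the least size of an $(r,\varepsilon)$-model. In Section~\ref{sec:size} we fix $r$ and let $\varepsilon$ tend to zero. Recall that a left order is \emph{Conradian} if, for all $f,g\succ1$, there is an $n\geq1$ with $fg^n\succ g$.

\begin{theorem}[Size]\label{thm:size}
Let $\prec$ be a left order on $\FF$.
\begin{enumerate}
\item If $\prec$ is Conradian, then for each $r$ the function $N(r,\varepsilon)$ is bounded by a polynomial in $1/\varepsilon$.
\item If $\prec$ is not Conradian, then there is an $r$ such that $N(r,\varepsilon)\geq2^{1/\varepsilon-1}$ for all $\varepsilon>0$.
\item There is a left order on the free group of rank two with the following property. For every $h$ there is an $r$ such that $N(r,\varepsilon)\geq\tw_h(1/\varepsilon)$ for all small $\varepsilon$.
\end{enumerate}
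\end{theorem}

\noindent
So the bound in Theorem~\ref{thm:main} cannot be replaced by a tower of fixed height.

\subsection{Related work}

We know of no earlier treatment of the realization question in this generality. The closest results are two special cases. Borga~\cite{Borga} identified the local limits of permutations with the shift-invariant random orders on $\ZZ$, and Borga and Penaguiao~\cite{BP} described the corresponding polytope; this is essentially the qualitative part of Theorem~\ref{thm:main} in rank one. In higher rank, G\"o\"os, Hirvonen and Suomela~\cite{GHS} constructed ordered graphs of large girth in which almost all vertices have the same ordered neighbourhood. There the order type is a particular one, obtained from a soluble group, whereas here any order type or balanced mixture of types may be prescribed. For invariant random orders on general groups, see Glasner, Lin and Meyerovitch~\cite{GLM}.

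The two ingredients of our main proof are known separately. Random increasing sequences whose subsequences are nearly indistinguishable were constructed, with tower-type bounds, by Jakobsen, S\o rensen and Conitzer~\cite{JSC}. They are closely related to Pestov's theorem that the automorphism group of the ordered rationals is extremely amenable~\cite{Pestov}. The gluing of labelled balls is the usual proof of soficity for actions of free groups~\cite{Bowen,EL}. We prove both in the form we need. Our treatment of amalgams follows the method used for soficity by Elek and Szab\'o~\cite{ES} and P\u aunescu~\cite{Paunescu}.

The proof of Theorem~\ref{thm:size}(3) is modelled on Moore's tower bound for F\o lner sets in Thompson's group $F$~\cite{Moore}, which also takes logarithms repeatedly. We do not have the relations of $F$ available, and use a monotonicity argument in their place. It has since been proved that $F$ is not amenable~\cite{OpenAI,KL}, so that its F\o lner sets eventually cease to exist. The objects which we bound exist at every accuracy.

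\section{Finite models for invariant orders}\label{sec:models}

\subsection{Overview}

We first construct the random labels, and show how to glue labelled balls into a finite action. Together these give Theorem~\ref{thm:main}, which we apply to invariant random orders and to acyclic digraphs. The last subsection adds relations and proves Theorem~\ref{thm:amalgam}.

\subsection{Definitions}

We say that two random objects are \emph{within $\delta$} of each other if their laws are. Write $[k]=\{1,\dots,k\}$. For a sequence $Z=(Z_1,\dots,Z_k)$ and $I\subseteq[k]$, let $Z_I$ be the subsequence indexed by $I$.

\begin{definition}
A random strictly increasing sequence $Z$ of $k$ positive integers, with finitely many possible values, is \emph{$(k,\delta)$-uniform} if $Z_I$ is within $\delta$ of $Z_J$ whenever $|I|=|J|$.
\end{definition}

\noindent
For a linearly ordered set $W$ with $|W|\leq k$, let $Z^W$ be the increasing map $W\to\NN$ with values $Z_1,\dots,Z_{|W|}$. We use uniformity only through the following consequence:
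\begin{equation}\label{eq:restrict}
\text{if $W\subseteq W'$, then the restriction of $Z^{W'}$ to $W$ is within $\delta$ of $Z^W$.}
\end{equation}

\begin{definition}
Let $A$ be a finite set. A random map $p:B_r\to A$ is \emph{$\delta$-balanced} if, for each $s\in S$, the maps $g\mapsto p(g)$ and $g\mapsto p(sg)$ on $D_s$ are within $\delta$ of each other.
\end{definition}

\subsection{Uniform sequences and gluing}

\begin{lemma}\label{lem:uniform}
For each $k\geq2$ there is a constant $C_k$ such that, for $0<\delta\leq1/2$, there is a $(k,\delta)$-uniform sequence with all terms at most $\tw_{k-1}(\delta^{-C_k})$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of pairs $(I,J)$ of nonempty subsets of $[k]$ of equal size, so that $|\Pi|\leq4^k$. Fix $L$. Consider families $f=(f_{IJ})_{(I,J)\in\Pi}$, where $f_{IJ}$ maps the increasing $|I|$-tuples in $[L]$ to $[0,1]$. For an increasing $k$-tuple $z$ in $[L]$, put
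\[
\Delta(z,f)=\sum_{(I,J)\in\Pi}\bigl(f_{IJ}(z_I)-f_{IJ}(z_J)\bigr).
\]
For a random tuple $Z$, the maximum of $\mathbb E\,\Delta(Z,f)$ over $f$ is the sum of the distances between $Z_I$ and $Z_J$. The expectation is bilinear in $f$ and the law of $Z$. By the minimax theorem, it is therefore enough to find, for each $f$, a single $z$ with $\Delta(z,f)\leq\delta$.

Colour each $k$-subset of $[L]$ by the list of integers $\lfloor4^kf_{IJ}(y)/\delta\rfloor$, where $y$ consists of its $|I|$ smallest elements. There are at most $q=(4^k/\delta+1)^{4^k}$ colours. By Ramsey's theorem with the Erd\H os--Rado bound~\cite{ER}, there is a homogeneous set of size $2k$ once $L\geq\tw_{k-1}(c_kq\log q)$, for a constant $c_k$. Let $z$ consist of its $k$ smallest elements. Every subsequence of $z$ is an initial segment of a $k$-subset of the homogeneous set. Hence each summand of $\Delta(z,f)$ is at most $\delta/4^k$.
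\end{proof}

The error in the next lemma does not depend on the alphabet. This matters because our alphabets will grow very quickly as $\delta$ decreases.

\begin{lemma}[Gluing]\label{lem:glue}
Let $k=|B_r|$, and let $p:B_r\to A$ be $\delta$-balanced. There are an $\FF$-set $X$ with $\lceil|A|^k/\delta\rceil$ points and a map $c:X\to A$ such that, for uniformly random $x\in X$, the map $g\mapsto c(xg)$ on $B_r$ is within $3k\delta$ of $p$.
\end{lemma}
\begin{proof}
Let $X$ be a set of the stated size. By rounding probabilities, choose maps $\pi_x:B_r\to A$ such that $\pi_x$, for random $x$, is within $\delta$ of $p$. This random map is $3\delta$-balanced. So for each $s\in S$ there is a permutation $x\mapsto xs$ of $X$ such that
\begin{equation}\label{eq:edge}
\pi_x(sg)=\pi_{xs}(g)\qquad\text{for all }g\in D_s
\end{equation}
holds for all but $3\delta|X|$ points $x$. These permutations define an action of $\FF$. Put $c(x)=\pi_x(1)$.

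The ball $B_r$ spans a tree with $k-1$ edges. For all but $3(k-1)\delta|X|$ points $x$, equation~\eqref{eq:edge} holds along the image of each of these edges under $g\mapsto xg$. For such an $x$, and a reduced word $g=s_1\cdots s_j\in B_r$ with $s_i\in S\cup S^{-1}$, we get
\[
\pi_x(g)=\pi_{xs_1}(s_2\cdots s_j)=\dots=\pi_{xg}(1)=c(xg).
\]
The total error is at most $\delta+3(k-1)\delta$.
\end{proof}

\subsection{Realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an ordered action, the second preorder induced on $D_s$ by the pattern of $x$ equals the first preorder induced by the pattern of $xs$. Since $x\mapsto xs$ is a permutation, the two have the same law. This identity passes to limits, so balance is necessary.

Conversely, let $\mu$ be balanced. Put $k=|B_r|$ and $\delta=\varepsilon/(6k)$, and take the $(k,\delta)$-uniform sequence $Z$ of Lemma~\ref{lem:uniform}, with terms in $[L]$. Order $B_r$ at random according to $\mu$, independently of $Z$, and let $p=Z^{B_r}$ be the resulting increasing labelling.

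Fix $s\in S$. Conditioning on the order and applying~\eqref{eq:restrict}, we see that the map $g\mapsto p(g)$ on $D_s$ is within $\delta$ of $Z^{D_s}$, where $D_s$ carries the first induced order. Similarly, $g\mapsto p(sg)$ is within $\delta$ of $Z^{D_s}$, where $D_s$ carries the second. These two orders have the same law, and are independent of $Z$. So $p$ is $2\delta$-balanced.

Apply Lemma~\ref{lem:glue}, and order $X$ by the values of $c$, breaking ties arbitrarily. Couple $p$ with a uniformly random $x$ so that, with probability at least $1-6k\delta=1-\varepsilon$, we have $c(xg)=p(g)$ for all $g\in B_r$. Since $p$ is injective, on this event the $r$-pattern of $x$ is the order defined by $p$, whose law is $\mu$. Moreover,
\[
|X|\leq\lceil L^k/\delta\rceil\leq\tw_k(1/\varepsilon)
\]
for small $\varepsilon$.

Finally, the restriction of a left order to $B_r$ is a balanced point mass, by left invariance.
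\end{proof}

An \emph{invariant random order} on $\FF$ is a random linear order whose law is invariant under left multiplication.

\begin{corollary}\label{cor:iro}
The polytope $P_r$ is the set of laws of restrictions to $B_r$ of invariant random orders. Every invariant random order is, at all radii, the limit of the statistics of one sequence of ordered actions.
\end{corollary}
\begin{proof}
Restrictions of invariant random orders are balanced. Applying Theorem~\ref{thm:main} with $r\to\infty$ and $\varepsilon=1/r$ gives the second statement.

An ordered action $X$ defines an invariant random order: choose $x$ uniformly, compare $g$ with $g'$ by comparing $xg$ with $xg'$, and break ties with independent uniform labels in $[0,1]$ on the elements of $\FF$. If the $r$-statistic of $X$ is within $\varepsilon$ of $\mu\in P_r$, then so is the restriction of this order to $B_r$. The laws of invariant random orders form a weakly compact set, so we may let $\varepsilon\to0$.
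\end{proof}

\subsection{Acyclic digraphs}

Let $W\subseteq B_r\setminus\{1\}$. A finite $\FF$-set $X$ carries a digraph with edges $x\to xw$ for $w\in W$. Let $\fb(W)$ be the infimum, over all nonempty finite $X$, of the proportion of vertices which must be deleted to make this digraph acyclic.

\begin{corollary}\label{cor:fb}
We have
\[
\fb(W)=\min_{\mu\in P_r}\mu\{w\prec1\text{ for some }w\in W\}.
\]
So $\fb(W)$ is rational and computable from $W$. It vanishes if and only if some invariant random order almost surely has $1\prec w$ for all $w\in W$.
\end{corollary}
\begin{proof}
In an ordered action, deleting the points $x$ with $xw\leq x$ for some $w\in W$ leaves an acyclic digraph. So Theorem~\ref{thm:main} shows that $\fb(W)$ is at most the minimum.

Conversely, suppose that deleting $Y\subseteq X$ leaves an acyclic digraph. Sort $X\setminus Y$ so that its edges go upwards, and place $Y$ above it. Then $x<xw$ for all $x\notin Y$ and $w\in W$. In the associated invariant random order, the probability that $w\prec1$ for some $w\in W$ is at most $|Y|/|X|$. The remaining claims follow from linear programming and Corollary~\ref{cor:iro}.
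\end{proof}

\subsection{Amalgams}

Fix a left-ordered group $G$. To glue approximations of two subgroups, we ask that their labels come from the same uniform sequence, and that they describe a window in the whole of $G$.

\begin{definition}
Let $K\leq G$ be generated by $S$, let $W\subset G$ be finite, and let $Z$ be $(k,\delta)$-uniform with $k\geq|W|$. A \emph{$(W,r,\varepsilon,Z)$-system} for $K$ is a nonempty finite $\FF(S)$-set $X$ with maps $\pi_x:W\to\NN$, subject to two requirements. First, $\pi_x$ for random $x$ is within $\varepsilon$ of $Z^W$. Second, all but $\varepsilon|X|$ points $x$ satisfy:
\begin{enumerate}
\item[(a)] $xw=x$ for every $w\in B_r$ with $\bar w=1$;
\item[(b)] $\pi_{xs}(g)=\pi_x(sg)$ whenever $s\in S$ and $g,sg\in W$.
\end{enumerate}
We call $K$ \emph{pliable} if, for all $W,r,\varepsilon$, there are $k,\delta$ such that a $(W,r,\varepsilon,Z)$-system exists for every $(k,\delta)$-uniform $Z$.
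\end{definition}

\noindent
In this definition we may always increase $k$ and decrease $\delta$. By~\eqref{eq:restrict}, we may shrink $W$ at the cost of an additional error $\delta$. Iterating (b) shows that, for a word $w$,
\begin{equation}\label{eq:transport}
\pi_{xw}(g)=\pi_x(\bar wg)
\end{equation}
for all but $|w|\varepsilon|X|$ points $x$, and all $g$ such that $\bar vg\in W$ for every suffix $v$ of $w$. By expressing new generators as words and enlarging $W$, we see that pliability does not depend on the finite generating set.

\begin{lemma}\label{lem:pliable}
If $G$ is finitely generated and pliable, then its order is approximable.
\end{lemma}
\begin{proof}
Let $W$ be the image of $B_r$, take a $(W,2r,\eta,Z)$-system, and order $X$ by $c(x)=\pi_x(1)$, breaking ties arbitrarily. Outside a proportion $O(\eta)$ of points, the map $\pi_x$ is strictly increasing, (a) holds, and $c(xu)=\pi_x(\bar u)$ for all $u\in B_r$ by~\eqref{eq:transport}. At such a point, $\bar u\prec\bar v$ gives $xu<xv$, and $\bar u=\bar v$ gives $xu=xv$ by (a). So the point is $r$-good.
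\end{proof}

\begin{lemma}\label{lem:amenable}
Finitely generated amenable subgroups of $G$ are pliable.
\end{lemma}
\begin{proof}
Choose a finite $Q\subset K$ such that all but $\varepsilon|Q|$ elements $q$ satisfy $q\bar w\in Q$ for every $w\in B_r$. For each $s\in S$, extend the partial bijection $q\mapsto qs$ to a permutation of $Q$. Put $k=|QW|$ and $\delta=\varepsilon/2$. Given $Z$, choose a finite family of maps $z_\omega:QW\to\NN$, indexed by $\omega\in\Omega$, whose random member is within $\varepsilon/2$ of $Z^{QW}$.

Let $\FF(S)$ act on $X=\Omega\times Q$ through the second factor, and put $\pi_{(\omega,q)}(g)=z_\omega(qg)$. Conditions (a) and (b) follow from the choice of $Q$. Since $g\mapsto qg$ is increasing, the condition on the law follows from~\eqref{eq:restrict}.
\end{proof}

For the inductive step we use a form of the Rokhlin lemma. Let $T$ be a basis of $\ZZ^d$, and let $Q_n$ be the set of elements with all coordinates in $\{0,\dots,n-1\}$. An \emph{$n$-cube} in an $\FF(T)$-set is an injective image of $Q_n$ on which $T$ acts by translation wherever translation stays inside $Q_n$. Its \emph{corner} is the image of the identity. The statement is as follows.
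\begin{quote}
For all $n$ and $\eta>0$ there are $\ell$ and $\eta'>0$ with this property. Suppose that, at all but a proportion $\eta'$ of the points of a finite $\FF(T)$-set, a word of length at most $\ell$ fixes the point exactly when it is trivial in $\ZZ^d$. Then all but a proportion $\eta$ of the points can be covered by disjoint $n$-cubes.
\end{quote}
This is the case $\ZZ^d$ of the uniqueness of sofic approximations of amenable groups~\cite{ES}.

\begin{proposition}\label{prop:amalgam}
Let $K=K_1*_HK_2$ be a subgroup of $G$, with $H\cong\ZZ^d$. If $K_1$ and $K_2$ are finitely generated and pliable, then so is $K$.
\end{proposition}
\begin{proof}
Choose generating sets $S_i$ of $K_i$ whose intersection $T$ is a basis of $H$, and put $S=S_1\cup S_2$. Fix $W,r,\varepsilon$. A word which is trivial in $K$ is a product of conjugates of words which are trivial in $K_1$ or $K_2$. So for suitable $r_0,\varepsilon_0$, it is enough to construct one labelled $\FF(S)$-set which is a $(W,r_0,\varepsilon_0,Z)$-system for both $K_1$ and $K_2$.

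Fix a large integer $m$. We choose further parameters in the following order: a large $n$; a large $r'$; a finite set $W'$ containing $Q_mW$ and the ball of radius $r'$ in $H$; a small $\varepsilon'$; and finally $k$ and $\delta\leq\varepsilon'$, as provided by pliability of $K_1$ and $K_2$. Call a quantity \emph{negligible} if, for fixed $m$, these choices make it as small as we wish, uniformly in $Z$.

Given a $(k,\delta)$-uniform $Z$, take $(W',r',\varepsilon',Z)$-systems $X_i$ for $K_i$. Outside a negligible proportion of points, $\pi_x$ is injective and $\pi_{xw}(1)=\pi_x(\bar w)$ for all words $w$ over $T$ of length at most $r'$. Together with (a), this verifies the hypothesis of the Rokhlin lemma. So disjoint $n$-cubes cover all but a negligible proportion of $X_i$.

Let $Y_i$ consist of $m^d$ copies of $X_i$, indexed by $(\ZZ/m)^d$. In the copy indexed by $a$, call an $m$-subcube of one of the $n$-cubes a \emph{tile} if the coordinates of its corner are congruent to $a$. The tiles are disjoint, and cover all but a negligible proportion of $Y_i$. Define the \emph{type} of a tile with corner $x$ to be $\pi_x$. Apart from a negligible proportion, each point of $X_i$ is the corner of a tile in exactly one copy, and no point is a corner in two. Hence, for both values of $i$, the type of a random tile is within negligible distance of $Z^{W'}$.

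Take further copies so that $|Y_1|=|Y_2|$. We can now identify $Y_1$ with $Y_2$ so that all but a negligible proportion of tiles are matched, by translation, with tiles of the same type. By~\eqref{eq:transport}, for all but a negligible proportion of corners $x$ we have $\pi_{xq}(g)=\pi_x(qg)$ for all $q\in Q_m$ and $g\in W$. So identified points carry the same map on $W$, with negligibly many exceptions. The two actions of any $t\in T$ differ on a proportion of points which is at most $1/m$ plus a negligible amount.

Keep the action of $S_1$ from $Y_1$, and its labels restricted to $W$. Take the action of $S_2\setminus T$ from $Y_2$. The conditions for $K_1$ hold with negligible error. Those for $K_2$ hold with error at most $C/m$ plus a negligible amount, where $C$ depends only on $r_0$ and $|S_2|$. It remains to choose $m>2C/\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
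Let $G\in\mathcal C$ be left-ordered. By Lemma~\ref{lem:amenable}, Proposition~\ref{prop:amalgam} and induction on its construction, $G$ is pliable. So its order is approximable by Lemma~\ref{lem:pliable}.

For the example, glue two trefoil exteriors along their boundary tori, exchanging meridians and longitudes. The result is an irreducible toroidal graph manifold, and an integer homology sphere. Its fundamental group is perfect, and is an amalgam over $\ZZ^2$ of two copies of $\langle a,b\mid a^2=b^3\rangle=\ZZ*_\ZZ\ZZ$. So it lies in $\mathcal C$. Clay, Lidman and Watson~\cite{CLW} proved that the fundamental group of every irreducible toroidal graph manifold which is an integer homology sphere is left-orderable.
\end{proof}

\section{The size of finite models}\label{sec:size}

\subsection{Overview}

We now prove Theorem~\ref{thm:size}. For a Conradian order, the uniform sequence can be replaced by labels which are much smaller. For the lower bounds, we identify a model $X$ with the ordered set $[N]$, and study the differences $xv-xu$. Logarithms are to base~$2$.

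Our results have the following limits.
\begin{enumerate}
\item We show that the height of the tower must grow with $r$, but we do not determine its rate of growth.
\item The polynomial bound is proved only for free groups.
\item We do not know whether every left order on a sofic group is approximable. In particular we do not decide this for Thompson's group $F$ itself, which is sofic by~\cite{CJM}.
\end{enumerate}

\subsection{Conradian orders}

We use Conrad's theorem~\cite{Conrad,DNR}: a nontrivial finitely generated group with a Conradian order has a nonzero homomorphism $\tau$ to $\RR$ such that $\tau(g)>0$ implies $g\succ1$.

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
Put $k=|B_r|$ and $E_0=B_{2r}\setminus\{1\}$. While $E_i$ is nonempty, let $G_i=\langle E_i\rangle$, let $\tau_i:G_i\to\RR$ be given by Conrad's theorem, and put $E_{i+1}=E_i\cap\ker\tau_i$. Since $\tau_i\neq0$, these sets strictly decrease, and $E_m$ is empty for some $m$. Scale $\tau_i$ so that $|\tau_i|\geq1$ on $E_i\setminus E_{i+1}$. Let $M$ bound $|\tau_i|$ on $B_{2r}\cap G_i$ for all $i$.

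For each $i<m$ and each left coset $C$ of $G_i$ which meets $B_r$, choose $b_C\in C\cap B_r$ and an independent uniform $\theta_{i,C}\in[0,L]$. For $g\in C\cap B_r$ put
\[
h_i(g)=\theta_{i,C}+\tau_i(b_C^{-1}g).
\]
Let $p(g)=(\lfloor h_0(g)\rfloor,\dots,\lfloor h_{m-1}(g)\rfloor)$, and order these vectors lexicographically. If $g\prec g'$ in $B_r$, then $g^{-1}g'\in E_i\setminus E_{i+1}$ for some $i$. We then have $h_j(g')=h_j(g)$ for $j<i$, and $h_i(g')\geq h_i(g)+1$. So $p$ is strictly increasing.

Fix $s\in S$. For each $i$, choose a representative $b$ in each nonempty intersection of $D_s$ with a left coset of $G_i$. For $g$ in that intersection,
\[
h_i(g)=h_i(b)+\tau_i(b^{-1}g),\qquad h_i(sg)=h_i(sb)+\tau_i(b^{-1}g).
\]
The variables $h_i(b)$ are independent, there are at most $mk$ of them, and each is uniform on a translate of $[0,L]$ by at most $M$. The same is true of the variables $h_i(sb)$. So $p$ is $(2mkM/L)$-balanced, and its alphabet has at most $(L+2M+2)^m$ elements.

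Take $L=6mk^2M/\varepsilon$, apply Lemma~\ref{lem:glue}, and order $X$ by its labels. This is an $(r,\varepsilon)$-model of size polynomial in $1/\varepsilon$.
\end{proof}

The next proof is valid for any finitely generated group.

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
There are $f,g\succ1$ with $fg^n\preceq g$ for all $n\geq1$. In particular $fg^2\prec fg^3\preceq g$, and so
\[
1\prec f\prec fg^2\prec g\prec gf\prec gfg^2\prec g^2 .
\]
Choose $r$ so that $B_r$ contains these elements, and let $X=[N]$ be an $(r,\varepsilon)$-model. Put $\ell(x)=\max(1,\,xg^2-x)$. At an $r$-good point, the displayed inequalities give $\ell(x)\geq\ell(xf)+\ell(xgf)$, and therefore
\[
\log\ell(x)-\tfrac12\log\ell(xf)-\tfrac12\log\ell(xgf)\geq1 .
\]
At every other point the left side is at least $-\log N$. Its sum over $X$ is zero, since $f$ and $gf$ act by permutations. Hence $1-\varepsilon\leq\varepsilon\log N$.
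\end{proof}

\subsection{Towers}

Thompson's group $F$ is generated by two elements. It acts on the dyadic rationals of $(0,1)$ preserving their order, and is transitive on increasing $n$-tuples for every $n$~\cite{CFP}. Let the free group $\FF$ of rank two act on the left through a surjection onto $F$, and put $o=1/2$. Choose any left order on the stabilizer of $o$ in $\FF$. Declare $g\prec g'$ if $g(o)<g'(o)$, or if $g(o)=g'(o)$ and $g^{-1}g'$ is positive in the stabilizer. This is a left order on $\FF$, and we fix it throughout this subsection.

\begin{definition}
A tuple $A=(a_1,\dots,a_n)$ in $\FF$ is \emph{spread} if $a_1(o)<\dots<a_n(o)$. A function $\Psi:[N]^n\to\RR$ is \emph{monotone} if, for each variable, it is either everywhere nondecreasing or everywhere nonincreasing in that variable.
\end{definition}

\noindent
We write $xA=(xa_1,\dots,xa_n)$ and $gA=(ga_1,\dots,ga_n)$, so that $x(gA)=(xg)A$. Two spread tuples are usually not translates of one another in $\FF$. Nevertheless, the sign of a monotone function can rarely tell them apart.

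\begin{lemma}\label{lem:sign}
Let $A,A'$ be spread $n$-tuples. For all large $r$ the following holds. In any $(r,\varepsilon)$-model $X=[N]$, and for any monotone $\Psi$, the numbers $\Psi(xA)$ and $\Psi(xA')$ have the same sign in $\{-,0,+\}$ for all but $12n\varepsilon N$ points $x$.
\end{lemma}
\begin{proof}
Put $U(A)=\{x:\Psi(xA)>0\}$. Then $U(gA)=U(A)g^{-1}$ has the same size as $U(A)$.

By transitivity, choose $g$ so that $ga_i(o)$ is slightly larger than $a_i'(o)$ in the nondecreasing variables, and slightly smaller in the others. There are only $2^n$ assignments of directions, so $r$ can be chosen large enough for all of them. At $r$-good points we have $\Psi(xA')\leq\Psi(xgA)$. Hence $|U(A')|\leq|U(A)|+\varepsilon N$, and by symmetry the two sizes differ by at most $\varepsilon N$.

Suppose now that $A$ and $A'$ differ in just one entry. By monotonicity, one of $U(A)$ and $U(A')$ contains all the $r$-good points of the other. By the comparison of sizes, their symmetric difference has at most $3\varepsilon N$ points.

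In general, choose a spread tuple $A''$ whose values at $o$ all lie below those of $A$ and $A'$. Replacing the entries of $A$ or $A'$ by those of $A''$, from left to right, passes only through spread tuples. So $A$ and $A'$ are joined by $2n$ changes of a single entry, and $|U(A)\mathbin\triangle U(A')|\leq6n\varepsilon N$. The same argument applies to $-\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(3)]
Put $j=h+1$, and let $X=[N]$ be an $(r,\varepsilon)$-model. For each sequence $\sigma$ of $i\leq j$ signs $\pm$, we define an integer function $\Phi_\sigma$ of $2^i$ variables, and a function $\Psi_\sigma$ of $2^{i+1}$ variables:
\begin{align*}
\Phi_\emptyset(z)&=z,\\
\Psi_\sigma(y,z)&=\Phi_\sigma(z)-\Phi_\sigma(y),\\
\Phi_{\sigma\pm}(y,z)&=\bigl\lfloor\log\max\bigl(1,\pm\Psi_\sigma(y,z)\bigr)\bigr\rfloor .
\end{align*}
All these functions are monotone, since $y$ and $z$ are disjoint lists of variables. The values of $\Phi_\sigma$ lie in $[0,M_i]$, where $M_0=N$ and $M_{i+1}=\log\max(1,M_i)$.

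The argument below uses a finite collection of spread tuples, depending only on $j$. Call $x$ \emph{typical} if it is $r$-good and, for each $\sigma$, the sign of $\Psi_\sigma(xA)$ is the same for all tuples $A$ of the appropriate length in this collection. Denote that sign by $s_\sigma(x)$. By Lemma~\ref{lem:sign}, there are $r$ and $C$, depending only on $j$, such that all but $C\varepsilon N$ points are typical.

Let $x$ be typical. Clearly $s_\emptyset(x)=+$. We claim that, for $|\sigma|=i<j$,
\begin{equation}\label{eq:step}
s_\sigma(x)=\iota\neq0\quad\Longrightarrow\quad s_{\sigma\iota}(x)\neq0 .
\end{equation}
To see this, take tuples $A_1,\dots,A_5$ of length $2^i$ whose concatenation is spread. By hypothesis, the integers $n_t=\iota\,\Phi_\sigma(xA_t)$ strictly increase with $t$. Suppose that $s_{\sigma\iota}(x)=0$, and evaluate $\Psi_{\sigma\iota}$ on the three spread tuples
\[
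(A_1,A_2,A_4,A_5),\qquad(A_2,A_3,A_4,A_5),\qquad(A_1,A_3,A_4,A_5).
\]
We find that $n_2-n_1$, $n_3-n_2$ and $n_3-n_1$ all lie in the interval $[2^e,2^{e+1})$, where $e=\lfloor\log(n_5-n_4)\rfloor$. This is impossible, since the third is the sum of the other two. So~\eqref{eq:step} holds.

It follows that every typical point has $s_\sigma(x)\neq0$ for some $\sigma$ of length $j$. Choose a tuple $A$ of length $2^j$ and an element $g$ such that $(A,gA)$ is spread. Then $(gA,g^2A)$ is also spread. If $C\varepsilon\leq1/2$, there are $\sigma$ of length $j$ and a sign $\iota$ such that the set
\[
U=\{x:\psi(xg)>\psi(x)\},\qquad\text{where }\psi(x)=\iota\,\Phi_\sigma(xA),
\]
has at least $2^{-j-2}N$ points.

If $x\in U$ is typical, then $xg\in U$. So at most $C\varepsilon N$ points of $U$ are carried out of $U$ by $g$. On the other hand, $\psi$ takes integer values in an interval of length $M_j$, so a run $x,xg,xg^2,\dots$ inside $U$ has at most $M_j$ terms. Therefore $|U|\leq M_jC\varepsilon N$, and $M_j\geq c/\varepsilon$, where $c=2^{-j-2}/C$. We conclude that
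\[
N\geq\tw_{h+1}(c/\varepsilon)\geq\tw_h(1/\varepsilon)
\]
for all small $\varepsilon$.
\end{proof}

\subsection{Examples}

\begin{example}[Bi-invariant orders]
If an order is invariant on both sides, then $fg\succ g$ whenever $f\succ1$, so it is Conradian. Hence every bi-invariant order on $\FF$, such as the Magnus order, has models of polynomial size.
\end{example}

\begin{example}[Braids and surfaces]
The braid group on three strands is $\ZZ*_\ZZ\ZZ$, so its Dehornoy order is approximable by Theorem~\ref{thm:amalgam}. This order is not Conradian~\cite{DDRW}, so its models have at least exponential size. The fundamental group of a closed orientable surface of genus at least two is an amalgam of free groups over $\ZZ$, so all of its left orders are approximable as well.
\end{example}

\begin{example}[Long cycles which cannot be avoided]
The hypothesis of a linear order cannot be weakened to a partial order. Let $\FF$ be free on $t,g_2,g_3,h_2,h_3$, put $g_1=h_1=1$, and let
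\[
W=\{g_i^{-1}g_jt,\ \ t^{-1}h_i^{-1}h_j\ :\ i\neq j\}.
\]
No nonempty product of elements of $W$ is trivial. Indeed, consecutive syllables $g_i^{-1}g_j$ are separated by $t$, and consecutive syllables $h_i^{-1}h_j$ by $t^{-1}$, so none of these syllables cancels. Thus $W$ generates a left-invariant partial order, and in actions of large girth the digraph $x\to xw$ has no short directed cycles.

Take any invariant random order, and let $\beta$ be the probability that $w\prec1$ for some $w\in W$. With probability at least $1-3\beta$, we have $g_i\prec g_jt$ for all $i\neq j$. On this event at most one index satisfies $g_it\prec g_i$, since two would give the cycle
\[
g_it\prec g_i\prec g_jt\prec g_j\prec g_it .
\]
By invariance, $3\Pr(1\prec t)\geq2(1-3\beta)$. The elements $h_i$ give $3\Pr(t\prec1)\geq2(1-3\beta)$ in the same way. Adding these inequalities gives $\beta\geq1/12$, and so $\fb(W)\geq1/12$ by Corollaries~\ref{cor:iro} and~\ref{cor:fb}.
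\end{example}

\end{document}
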